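# Dynamic Test Design with Unrestricted Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal decides when to hire or fire an agent whose bad type can pay to imitate the good type. In each period she may run any test, and she can commit neither to future tests nor to how she will use their results. We solve this game for short periods. An equilibrium in which a better reputation never hurts the agent exists, and all such equilibria give the principal the same payoff. The solution turns probation into a zero-sum game between the principal's optimistic and pessimistic selves. Whenever probation is two-sided, the conclusive-test equilibrium of Cetemen and Dilmé (2026) does not survive: the principal deliberately acquires inconclusive evidence, tests over a wider range of beliefs, and earns more. On an open set of parameters, her belief cycles around a threshold until the agent is classified, always correctly.

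*Keywords:* Dynamic testing, limited commitment, inconclusive evidence

*JEL codes:* C73, D82, D83

## 1 Introduction

An employer who evaluates a worker on probation has to decide what kind of evidence to collect. So does a regulator who audits a firm, or an investor who sets milestones for a start-up. The subject of the evaluation can spend resources to look better than he is, and the evaluator is free to revise or end the evaluation as results come in. Should she look only for evidence that settles the question?

Cetemen and Dilmé (2026; henceforth CD) introduce a model of this problem and solve it for a particular technology. Their principal chooses the arrival rates of two conclusive signals and must hire after one and fire after the other. Their equilibrium notion prescribes shirking, fixes the test at stationary beliefs, and checks the principal's choice pointwise elsewhere. They note that discretion after a test result can call for mixed strategies, and they leave that game aside. The general problem is harder than its single-agent counterpart. The cost of a test is the temptation to manipulate that it creates, and this depends on what the principal will do at every belief the test can produce.

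This paper solves the general problem. The principal may choose any finite experiment in every period and has full discretion afterwards. Both players may randomize and condition on the public history. We study perfect Bayesian equilibria that are *monotone*, meaning that the bad type is never worse off at a higher belief. For short periods, such an equilibrium exists and its payoffs are essentially unique. We obtain their frequent-action limit in closed form, up to two constants that solve an explicit system.

The key is a payoff identity. When manipulation is just deterred and no mistakes are made, the principal can dismiss bad types sooner only by hiring good types later, at a fixed rate of exchange. The bad type's payoff records her position on this trade-off. Above a threshold belief she wants that payoff to be as high as possible, and below it as low as possible. Probation is therefore a zero-sum game between her optimistic and pessimistic selves, and the bad type's payoff is the value of that game.

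When only one self is ever active, conclusive tests are optimal and we recover CD's outcome. When both are active, which is CD's fail–pass regime, their outcome never survives. Consider the pessimistic self. She would like to search harder for bad news, but the bad type would then imitate, hoping for a pass that gets him hired. If good news makes her optimistic rather than certain, it is rewarded only with more probation. The prize for imitation shrinks, and she can search harder. Symmetrically, the optimistic self can gain from bad news that is not fatal. At least one self always uses such evidence. When both do, the belief cycles around the threshold.

Two further results clarify the mechanism. First, unrestricted tests do not improve on what a committed principal can obtain from conclusive tests with uncapped rates, so inconclusive evidence is a substitute for commitment. Second, when probation is cheap and imitation is not, CD's outcome fails at an interval of priors in *every* perfect Bayesian equilibrium, monotone or not.

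### 1.1 Related literature

The environment, the stationary test, and the thresholds that separate the parameter regimes are due to CD. So is the observation that deterrence acts as an information budget. CD show that their equilibrium is robust to tests with errors (their Proposition 7.2), but every result of those tests still ends probation. Our principal gains from results that do not.

Che and Mierendorff (2019) and Zhong (2022) study flexible learning without manipulation. In Zhong's solution, as in the conclusive-news model of Che and Mierendorff, a jump in beliefs is followed by immediate action. Here some jumps are valuable because they are not. Perez-Richet and Skreta (2022) design a static test that can be falsified, and Wong (2023) designs dynamic monitoring under commitment. Dilmé (2019) and Ekmekci, Gorno, Maestri, Sun, and Wei (2022) study manipulation of a fixed signal process.

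The idea that less information can substitute for commitment appears in Crémer (1995), Bester and Strausz (2007), and Doval and Skreta (2022). Ekmekci et al. (2022) and Si and Zhou (2026) show that more precise signals can hurt a principal who lacks commitment. Our principal chooses the precision anew in every period. She can always buy conclusive evidence at some rate, and she uses inconclusive evidence without ever making a less accurate decision.

We represent tests by distributions of posteriors, as in Kamenica and Gentzkow (2011). We fill in payoffs at points of indifference, as in Simon and Zame (1990). The uniqueness proof adapts the contraction argument of Shapley (1953) to endogenous stopping boundaries.

**Roadmap.** Section 2 sets out the game, and Section 3 derives the zero-sum representation. Section 4 characterizes equilibrium. Section 5 considers commitment, Section 6 drops monotonicity, and Section 7 concludes. Proofs are in Appendix A.

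## 2 Model

Periods have length $\Delta>0$, and both players discount by $\delta=e^{-r\Delta}$, where $r>0$. The agent (he) privately knows his type $\theta\in\{B,G\}$, with $B<0<G$. The principal (she) has an interior prior that he is of type $G$. We write $\beta$ for her current belief.

A *test* is a finite set of signals with two distributions $P_1$ and $P_0$ on it. Each period proceeds as follows.

1. The principal fires the agent, hires him, or publicly selects a test. Firing and hiring end the game.
2. If she tests, the good type works. The bad type privately works with a probability $e$ of his choosing and otherwise shirks.
3. A public signal is drawn from $P_1$ if the agent worked and from $P_0$ if he shirked. The next period begins.

The principal receives $\theta$ from hiring and $0$ from firing, and she pays $k(1-\delta)/r$ for each test. The bad type receives $H>0$ if hired and $F<0$ if fired, and he pays $c(1-\delta)/r$ each time he works. The flow costs $k$ and $c$ are positive.

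### 2.1 Monotone equilibria

Strategies depend on the public history $\omega$. At each history the principal may randomize over finitely many actions. An *equilibrium* is a sequentially rational strategy pair with the following beliefs. The principal's own moves do not affect her belief. After every test, on or off the path, she applies Bayes' rule given the prescribed effort. A signal that is impossible under work leads to belief zero. At beliefs zero and one, stopping is strictly optimal whatever the agent would do, so we let the game end there.

**Definition 2.1.** An equilibrium is *monotone* if, whenever $\beta(\omega)<\beta(\omega')$, the bad type's continuation payoff at $\omega$ is at most his continuation payoff at $\omega'$.

CD's equilibrium has this property. The definition imposes no Markov property or regularity, and it does not restrict tests or effort.

### 2.2 Normalized payoffs

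Define
$$
\phi=\frac{-F}{H-F},\qquad \kappa=\frac{c}{r(H-F)},\qquad \lambda=\frac{(1-\delta)\kappa}{\delta},\qquad v_S=\frac{\phi}{1+\kappa},
$$
$$
m=\frac{r(\kappa-\phi)G-k}{rG+k}>-1,\qquad n=\frac{-r\phi B}{k}-1>-1 .
$$
We assume that $\Delta$ is small enough that $\lambda<1$.

Rescale the bad type's payoff affinely so that $F$ becomes $0$ and $H$ becomes $1$. Rescale the principal's payoff $\pi$ to
$$
(1+\kappa-\phi)\frac{r\pi+k}{rG+k}-(\kappa-\phi)\quad\text{against }G,\qquad \frac{r\phi\pi}{k}\quad\text{against }B .
$$
The results are as follows, where flows are multiplied by $1-\delta$ in each period of testing.

| | Flow | Hired | Fired |
|---|---|---|---|
| Bad type | $\phi-\kappa e$ | $1$ | $0$ |
| Principal facing $G$ | $\phi-\kappa$ | $1$ | $-m$ |
| Principal facing $B$ | $-\phi$ | $-1-n$ | $0$ |

The principal's two payoffs have been scaled by different factors. Her preferences are preserved if we replace $\beta$ by the weighted belief $p$, with odds
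$$
\ell=\frac{p}{1-p}=\frac{\beta}{1-\beta}\cdot\frac{1-\beta^\circ}{\beta^\circ},\qquad\text{where}\quad \frac{\beta^\circ}{1-\beta^\circ}=\frac{k(rH+c)}{-rF(rG+k)} .
$$
The weighted belief also obeys Bayes' rule, and from now on we call it the belief. CD's stationary belief $\beta^\circ$ corresponds to $p=1/2$. Firing and hiring yield
$$
f(p)=-mp,\qquad h(p)=p-(1+n)(1-p),
$$
and these cross at a point $p^*\in(0,1)$.

The *stationary test* reveals effort with probability $\lambda$ and otherwise gives no news. Repeated against a shirking bad type, it gives him $v_S$ and the principal $\Pi_S(p)=(2p-1)v_S$. We have $\Pi_S(p^*)>f(p^*)$ if and only if
$$
c>c_N(k):=\frac{k(H-F)(G-B)}{-GB}.
$$
The parameters fall into CD's four regimes.

- *No probation:* $c\le c_N(k)$.
- *Pass-only:* $c>c_N(k)$ and $m\le0$.
- *Fail-only:* $c>c_N(k)$ and $n\le0$.
- *Two-sided* (CD's fail–pass regime): $m>0$ and $n>0$.

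The regimes are disjoint, because $m,n>0$ implies $c>c_N(k)$ and $m,n\le0$ implies the opposite.

We use the following description of CD's equilibrium, taken from their Theorem 4.1 and its proof. During probation the bad type shirks and is indifferent to working, and no mistakes are made. His payoff solves
$$
\frac{dv}{d\log\ell}=\frac{(1-v)(\phi-v)}{\kappa}\ \ \text{(pass-only)},\qquad \frac{dv}{d\log\ell}=\frac{v(v+\kappa-\phi)}{\kappa}\ \ \text{(fail-only)}. \tag{2.1}
$$
It equals $v_S$ at the stationary belief. This belief is $1/2$ in the two-sided regime. In the pass-only regime it is the crossing of $\Pi_S$ with $f$, and in the fail-only regime the crossing with $h$. Probation ends where the principal's value meets $f$ or $h$.

## 3 Incentive and optimality conditions

### 3.1 A payoff identity

Fix any strategy of the principal and a best response of the bad type. Let $v$ be his payoff, $u\le v$ his payoff from always working, and $C\ge0$ his expected discounted effort cost. Let $Z_G$ be the discounted probability that the good type is fired, and $X_B$ the discounted probability that the bad type is hired.

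**Lemma 3.1.** *The principal's payoff is*
$$
\Pi=(2p-1)v-p(v-u)-(1-p)C-pmZ_G-(1-p)nX_B. \tag{3.1}
$$

The last four terms measure slack incentives, wasted effort, and the two kinds of mistake. When they vanish, as in CD's equilibrium, $\Pi=(2p-1)v$.

### 3.2 Principal's optimality

Fix a monotone equilibrium. Every belief is reached at some history: any test with $P_1$ and $P_0$ within total variation distance less than $\lambda$ induces shirking, and such tests can produce any posterior. Let $v(p-)$ and $v(p+)$ be the one-sided limits of the bad type's continuation payoff, and let
$$
\mathcal G=\{(p,v):v(p-)\le v\le v(p+)\}
$$
be its filled graph, which runs from $(0,0)$ to $(1,1)$.

A *scheme* at $p\in(0,1)$ is a finite list $(g_s,b_s,v_s)$. Here $g$ and $b$ are the signal distributions of the two types, and $v_s$ is a continuation payoff. Signal $s$ has probability $\pi_s=pg_s+(1-p)b_s>0$ and posterior $p_s=pg_s/\pi_s$. We call $(p_s,v_s)$ a *target*. The bad type's payoffs from shirking and working are
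$$
V=(1-\delta)\phi+\delta\sum_s b_sv_s,\qquad U=(1-\delta)(\phi-\kappa)+\delta\sum_s g_sv_s .
$$
The scheme is *deterring* if $U\le V$, that is, if its *temptation* $\sum_s(g_s-b_s)v_s$ is at most $\lambda$. It is *binding* if $U=V$. For a function $\Pi$, let
$$
T\Pi(p)=\sup\Big\{(1-\delta)\big[p(\phi-\kappa)-(1-p)\phi\big]+\delta\sum_s\pi_s\Pi(p_s)\Big\},
$$
where the supremum is over deterring schemes with targets in $\mathcal G$.

**Lemma 3.2.** *In a monotone equilibrium, the principal's continuation payoff is a continuous function $\Pi$ of the belief alone, and $\Pi=\max\{f,h,T\Pi\}$. Testing is strictly optimal exactly on an open interval $I$. If $I=(\underline p,\overline p)$ is nonempty, then $0<\underline p<p^*<\overline p<1$, and she fires below $\underline p$ and hires above $\overline p$. If $I$ is empty, she fires below $p^*$ and hires above it.*

We call $I$ the *probation interval*.

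### 3.3 Probation as a zero-sum game

Suppose that $I$ is nonempty. Let $\Gamma$ be the closure of the part of $\mathcal G$ above $I$, together with $(0,0)$ and $(1,1)$.

**Proposition 3.1.** *In a monotone equilibrium:*

*(i) Every test used at a belief in $I$ induces shirking, is binding, and has its targets in $\Gamma$. Moreover, $\Pi(p)=(2p-1)v$ for all $(p,v)\in\Gamma$.*

*(ii) On $I\setminus\{1/2\}$, the bad type's payoff is a continuous function of the belief and satisfies*
$$
v(p)=\max\,\min\{U,V\}\ \ \text{if }p>\tfrac12,\qquad v(p)=\min\,\max\{U,V\}\ \ \text{if }p<\tfrac12. \tag{3.2}
$$
*The outer optimization is over all schemes at $p$ with targets in $\Gamma$, deterring or not.*

Equation (3.2) is the value equation of a zero-sum stochastic game. The maximizer moves above $1/2$ and the minimizer below it. The principal's own payoff parameters affect this game only through the boundaries of $I$.

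## 4 Equilibrium

### 4.1 Equilibrium characterization

A test is *pass-only* if it yields either no news or a signal that only work can produce. It is *fail-only* if it yields either no news or a signal that only shirking can produce.

**Theorem 4.1.** *Fix the parameters. For all sufficiently small $\Delta$, a monotone equilibrium exists. All monotone equilibria have the same probation interval $I$ and the same value function $\Pi$. They give the bad type the same payoff at every belief other than $1/2$ and the stopping cutoffs.*

*(i) **(No probation)** If $c\le c_N(k)$, then $I$ is empty.*

*(ii) **(One-sided probation)** In the pass-only and fail-only regimes, some monotone equilibrium uses only conclusive signals and no news on path. As $\Delta\to0$, $I$ and the payoffs converge to those of CD, apart from the bad type's payoff at the cutoffs.*

*(iii) **(Two-sided probation)** If $m,n>0$, then $1/2\in I$. At $1/2$ the bad type's payoff jumps from $v_-^\Delta$ to $v_+^\Delta$, where $v_-^\Delta\le v_S\le v_+^\Delta$ and $v_-^\Delta<v_+^\Delta$. From any prior in $I\setminus\{1/2\}$, play in every monotone equilibrium is as follows.*

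- *The bad type never works. Probation ends almost surely, with the correct decision.*
- *Above $1/2$ the test is pass-only, and no news lowers the belief until $1/2$ is within one step. From then on, no news leads to $1/2$, and the test also produces **setbacks**, which take the belief strictly below $1/2$. If $v_+^\Delta>v_S$, every setback leads to further probation.*
- *Below $1/2$ the test is fail-only, and no news raises the belief until $1/2$ is within one step. From then on, no news leads to $1/2$, and the test also produces **reprieves**, which take the belief strictly above $1/2$. If $v_-^\Delta<v_S$, every reprieve leads to further probation.*

At $1/2$ the principal is indifferent between the tests of her two selves, and she continues with the test of the side from which she arrived. Since $v_-^\Delta<v_+^\Delta$, at least one of these tests produces inconclusive jumps.

### 4.2 Closed form and cycles

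Consider the two-sided regime, in which $\kappa>\phi$. Given $0<v_-\le v_S\le v_+<\phi$, define an upper and a lower curve by
$$
\frac{\phi-v(\ell)}{1-v(\ell)}=\frac{\phi-v_+}{1-v_+}\,\ell^{-(1-\phi)/\kappa}\quad(\ell\ge1),
$$
$$
\frac{v(\ell)+\kappa-\phi}{v(\ell)}=\frac{v_-+\kappa-\phi}{v_-}\,\ell^{-(\kappa-\phi)/\kappa}\quad(\ell\le1). \tag{4.1}
$$
These solve (2.1). Define the cutoffs $\underline\ell<1<\overline\ell$ by
$$
(1/\underline\ell-1)\,v(\underline\ell)=m,\qquad(\overline\ell-1)\,(1-v(\overline\ell))=n. \tag{4.2}
$$
Finally, require each self to choose her best jump onto the other's curve:
$$
v_+=\max\Big\{v_S,\ \max_{\underline\ell\le\ell\le1}\Big[\phi-\frac{\kappa\,(\phi-v(\ell))}{\kappa+(1-v(\ell))(1-\ell)}\Big]\Big\}, \tag{4.3}
$$
$$
v_-=\min\Big\{v_S,\ \min_{1\le\ell\le\overline\ell}\Big[\phi-\kappa+\frac{\kappa\,(v(\ell)+\kappa-\phi)}{\kappa+v(\ell)(1-1/\ell)}\Big]\Big\}. \tag{4.4}
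$$
Equation (4.3) uses the lower curve and (4.4) the upper one. The option $v_S$ corresponds to a conclusive jump. CD's equilibrium is (4.1)–(4.2) with $v_-=v_+=v_S$.

**Theorem 4.2.** *Suppose that $m,n>0$.*

*(i) The system (4.1)–(4.4) has a unique solution. As $\Delta\to0$, $v_\pm^\Delta$, the cutoffs, and the bad type's payoff on $I\setminus\{1/2\}$ converge to it. The principal's limit payoff on the probation interval is $(2p-1)v$.*

*(ii) The solution has $v_-<v_+$, and its probation interval strictly contains CD's. The principal earns at least her CD payoff at every belief. She earns strictly more on $(1,\overline\ell)$ if $v_+>v_S$, and on $(\underline\ell,1)$ if $v_-<v_S$.*

*(iii) If $m\ge v_S/(1-v_S)$ and $n\ge(1-v_S)/v_S$, then $v_-<v_S<v_+$. For small $\Delta$, in every monotone equilibrium, from every prior in $I\setminus\{1/2\}$, and for every $j$, the belief then crosses $1/2$ at least $j$ times with positive probability.*

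The conditions in (iii) hold whenever $(\kappa-\phi)(1+\kappa-\phi)>\phi$ and $k$ is small.

The gain from an inconclusive jump is easy to see at the threshold. With conclusive good news, the pessimistic self can detect the bad type with probability $\lambda$ per period. With a reprieve worth $v'<1$, she can detect him with probability $\lambda/v'$. She pays for this by making the good type wait.

For a numerical illustration, let $G=H=r=1$, $B=F=-1$, $c=2$, and $k=0.1$. Then $\beta^\circ=3/14$, $v_S=1/4$, and the conditions in (iii) hold. The solution is $v_-\approx0.177$ and $v_+\approx0.255$. A setback takes the agent to the brink of dismissal, and a reprieve takes him to the brink of being hired. Relative to CD, the firing cutoff falls from $\beta\approx0.049$ to $\beta\approx0.032$. At $\beta=0.1$, the principal's payoff in the original units is about 30 percent higher.

**Remark 4.1.** CD's Remark 4.1 reports that discretion can lead to mixed strategies on path. With unrestricted tests, the bad type does not mix at beliefs in $I$. Any garbling that his mixing would produce can be built into the test, which leaves part of the information budget free for other uses.

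## 5 Commitment benchmark

**Proposition 5.1.** *Suppose that $m,n>0$. Under any strategy of the principal and any best response of the bad type,*
$$
\Pi\le\max\{0,\ (2p-1)\phi,\ h(p)\}.
$$

The three terms are payoffs of the conclusive-test policies in CD's Theorem 6.1. The first is that of maximal fail monitoring as the cap on rates is removed. The second is that of perpetual pass-only monitoring, and the third that of immediate hiring. A committed principal thus has no need for inconclusive evidence, because she can simply promise to keep a known type waiting. Without commitment, she can keep him waiting only while she is uncertain.

## 6 Nonmonotone equilibria

Our uniqueness result uses monotonicity. When probation is cheap, the failure of the conclusive-test outcome does not.

**Theorem 6.1.** *Suppose that $\kappa>\phi$. Fix $p<1/2$ and $\eta>0$. For all sufficiently small $k$ and $\Delta$, every equilibrium with weighted prior $p$ gives the principal at least*
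$$
(2p-1)\frac{\phi^2}{\kappa+\phi}-\eta .
$$
*Consequently, if $p$ is slightly below $1/2$ and $k$ is small, every equilibrium gives her more than her CD payoff, by a margin that does not vanish as $\Delta\to0$.*

When probation is cheap, no equilibrium lets a moderately optimistic principal hire the bad type with substantial probability. A reprieve is therefore worth little more than $\phi$ to him in any continuation equilibrium, and the pessimistic self can rely on this.

## 7 Conclusion

We have solved the dynamic testing game with arbitrary experiments and no commitment. Conclusive tests suffice when probation is one-sided. When it is two-sided, the principal uses her own future uncertainty to soften the consequences of a result. This weakens the incentive to manipulate and lets her test harder. An evaluation that alternates between searching for merit and searching for fault can therefore be optimal even though nothing about the agent changes.

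Two questions remain open. We have not characterized the full set of nonmonotone equilibria. The zero-sum representation also relies on a common discount rate, and we do not know what replaces it when the rates differ.

## Appendix A. Proofs

Schemes at the same belief can be mixed by running one of them at random and revealing which. The values $U$ and $V$, the temptation, and the principal's payoff are linear under mixing. Full revelation has temptation $1>\lambda$, and an uninformative scheme has temptation $0$.

### A.1 Proofs of results in Section 3

**Proof of Lemma 3.1.** By always working, the bad type generates the good type's distribution of histories. By the table in Section 2.2, the principal therefore earns $u-mZ_G$ against $G$. Against $B$ she earns $-(v+C)-nX_B$. Weighting these by $p$ and $1-p$ gives (3.1). ∎

Let $\mathcal F$ be the set of continuous functions $\Pi$ on $[0,1]$ such that $\max\{f,h\}\le\Pi\le p$, the ratio $(\Pi-f)/p$ is nondecreasing, and the ratio $(\Pi-h)/(1-p)$ is nonincreasing. This set is closed in the supremum norm and contains $\max\{f,h\}$.

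**Lemma A.1.** *Let $\mathcal G$ be the filled graph of a nondecreasing function that equals $0$ near $0$ and $1$ near $1$, and let $\Pi\in\mathcal F$. On $(0,1)$, the supremum defining $T\Pi$ is attained and is continuous. The ratio $(T\Pi-f)/p$ is strictly increasing, and $(T\Pi-h)/(1-p)$ is strictly decreasing. The map $\Pi\mapsto\max\{f,h,T\Pi\}$ is a $\delta$-contraction of $\mathcal F$ into itself.*

*Proof.* **Step 1: Continuity.** A scheme at $p$ is a distribution of targets $(p',v')$ with mean belief $p$, and its temptation is $\mathbb E[(p'-p)v']/(p(1-p))$. Only the expectations of $p'$, $v'$, $p'v'$, and $\Pi(p')$ matter, and these range over a compact convex set. Hence the supremum is attained and is upper semicontinuous.

For lower semicontinuity, mix an optimal scheme with a small weight on an uninformative one, so that it is strictly deterring. Then adjust its mean by adding a small mass at $(0,0)$ or $(1,1)$.

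**Step 2: Monotonicity.** For an optimal scheme,
$$
\frac{(T\Pi-f)(p)}{p}=-(1-\delta)\Big[\kappa-\phi-m+\frac\phi\ell\Big]+\delta\sum_{g_s>0}g_s\frac{(\Pi-f)(p_s)}{p_s}.
$$
The first term is strictly increasing in $\ell$. It thus suffices to construct, at any $\ell'>\ell$, a deterring scheme with the same $g$ and weakly higher posteriors. Write $\ell_s$ for the posterior odds. For signals with $g_s>0$, let $b_s(z)=g_s\ell'/\max\{\ell_s,z\}$.

If $\sum b_s(0)\le1$, keep the targets, use the probabilities $b_s(0)\ge b_s$, and put the bad type's remaining probability on $(0,0)$. Temptation weakly falls.

Otherwise choose $z\in(0,\ell']$ with $\sum b_s(z)=1$, and drop the signals with $g_s=0$. Move every target with $\ell_s\le z$ to the highest point of $\mathcal G$ at odds $z$, whose value we denote by $\bar v(z)$. With $t=\bar v(\min\{z,\ell\})$, the new temptation is
$$
\sum_{\ell_s>z}(g_s-b_s(z))(v_s-\bar v(z))\le\sum_{\ell_s>z}(g_s-b_s)(v_s-t)\le\sum_s(g_s-b_s)(v_s-t)\le\lambda .
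$$
The first inequality uses $b_s(z)\ge b_s$ and $v_s\ge\bar v(z)$, together with $g_s>b_s$ when $z>\ell$. The second holds because every added term is nonnegative, by monotonicity of $\mathcal G$.

The claim about hiring follows in the same way after replacing $(p,v,g,b)$ by $(1-p,1-v,b,g)$, which preserves temptation.

**Step 3: Contraction.** Since $\Pi\le p$, we have $T\Pi\le(1-\delta)[p(\phi-\kappa)-(1-p)\phi]+\delta p$. This bound is below $p$, below $f$ near $0$, and below $h$ near $1$. The map therefore preserves $\mathcal F$. Its modulus is $\delta$ by the definition of $T$. ∎

**Proof of Lemma 3.2.** In any equilibrium the principal's payoff is at most $p$. The bound in Step 3 then shows that she fires near $0$ and hires near $1$, so Lemma A.1 applies to $\mathcal G$. Let $\Pi$ be the fixed point in $\mathcal F$. Let $D$ be the supremum, over histories, of the distance between her continuation payoff and $\Pi(p(\omega))$.

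Suppose that a test induces effort $e$. Take $g=P_1$ and $b=eP_1+(1-e)P_0$, and let $v_s$ be the equilibrium continuation payoffs. The temptation of this scheme is
$$
(1-e)\sum_s(P_1(s)-P_0(s))v_s .
$$
It is zero if $e=1$, and it is at most $(1-e)\lambda$ otherwise, because shirking is then a best response. The scheme is deterring, so no action yields more than $\Pi(p)+\delta D$.

Conversely, take a deterring scheme and $\varepsilon\in(0,1)$. Offer the test $P_1=g$, $P_0=(1-\varepsilon)b+\varepsilon g$. Whatever effort is expected, a signal with $g_s>b_s$ produces a posterior strictly below $p_s$, and hence a continuation payoff of at most $v_s$. A signal with $0<g_s<b_s$ produces a posterior strictly above $p_s$, and hence a continuation payoff of at least $v_s$. A signal with $g_s=0$ yields $v_s=0$. The temptation is thus at most $(1-\varepsilon)\lambda$, and the bad type shirks. Letting $\varepsilon\to0$ and using the continuity of $\Pi$, the principal secures $\Pi(p)-\delta D$.

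Hence $D\le\delta D$, so $D=0$. By Lemma A.1, $T\Pi-f$ changes sign at most once, from negative to positive, and $T\Pi-h$ at most once, from positive to negative. Each has at most one zero. The remaining claims follow. ∎

**Proof of Proposition 3.1.** **Step 1: Removing mistakes.** On $I$ the principal tests, so $(1-\delta)\phi\le v\le(1-\delta)\phi+\delta$ there. In particular, $v(\underline p+)>0$ and $v(\overline p-)<1$.

Consider a scheme at $p\in[\underline p,\overline p]$ and a target outside $\Gamma$ with $p_s\le\underline p$. Split this signal into two, with targets $(0,0)$ and $(\underline p,v(\underline p+))$. If $p_s=\underline p$, this just raises $v_s$. The principal's payoff is unchanged, because $\Pi$ is affine on $[0,\underline p]$. The bad type is weakly more likely than the good type to reach $\underline p$, so temptation weakly falls. It falls strictly if $p>\underline p$.

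Targets outside $\Gamma$ with $p_s\ge\overline p$ are treated symmetrically, using $(1,1)$ and $(\overline p,v(\overline p-))$.

**Step 2: No waste.** We have $\Pi(p')<p'$ on $(0,1)$, with equality at the endpoints. Full revelation therefore pays strictly more than any deterring scheme. A slack scheme can be improved by mixing with it, so every optimal scheme is binding.

A test used at $p\in I$ generates an optimal scheme. By the proof of Lemma 3.2, its temptation is at most $(1-e)\lambda$, so $e=0$. Its targets lie in $\Gamma$, since otherwise Step 1 would produce an optimal scheme that is slack.

**Step 3: The identity.** Let $d(p,v)=\Pi(p)-(2p-1)v$ and $D=\max_\Gamma|d|$. A scheme pays the principal
$$
pU-(1-p)V+\delta\sum_s\pi_sd(p_s,v_s). \tag{A.1}
$$
By Step 2, and averaging over her randomization, $|d|\le\delta D$ at every history with belief in $I$. Every point of $\Gamma$ other than $(0,0)$ and $(1,1)$ is a limit of such points, or a convex combination of two such limits with the same belief. At those two points, $d=0$. Hence $D=0$. This proves (i) and the continuity of $v$ away from $1/2$.

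The bad type never reaches $(1,1)$ and the good type never reaches $(0,0)$. Taking the supremum of $V$ and the infimum of $U$ over the tests used on $I$ therefore gives $\phi-\kappa\le v\le\phi$ on $I$.

**Step 4: The value equation.** Let $p>1/2$. By (A.1), a binding scheme with targets in $\Gamma$ pays $(2p-1)V$. Its value $V$ is therefore at most $v(p)$, with equality for an equilibrium test.

Now take any scheme with targets in $\Gamma$. If $U\le V$, mix it with full revelation until it binds. This weakly raises $U$, so $U\le v(p)$.

If $U>V$, mix it with the uninformative scheme until it binds. The mixture puts positive weight on the original scheme. The uninformative scheme has shirking value $(1-\delta)\phi+\delta v(p)\ge v(p)$, so $V\le v(p)$.

Thus $\min\{U,V\}\le v(p)$. The case $p<1/2$ is symmetric and uses $v\ge\phi-\kappa$. ∎

### A.2 The problem of one self

We treat both selves at once by using the following coordinates.

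| Side | $x$ | $y$ | $a_0$ | $a_1$ | $N$ | $q_s$ | $(Y_0,Y_1)$ |
|---|---|---|---|---|---|---|---|
| Upper | $\ell$ | $1-v$ | $1-\phi$ | $1-\phi+\kappa$ | $n$ | $b_s$ | $(1-V,\,1-U)$ |
| Lower | $1/\ell$ | $v$ | $\phi-\kappa$ | $\phi$ | $m$ | $g_s$ | $(U,\,V)$ |

On each side, $a_1-a_0=\kappa$, $a_0<1$, and $a_1>0$. The stationary value is $y_S=a_1/(1+\kappa)$, which lies in $(\max\{0,a_0\},1)$. A point $(x,y)$ of one side is the point $(1/x,1-y)$ of the other. The payoff $(2p-1)v$ exceeds the side's own stopping payoff ($h$ on the upper side, $f$ on the lower) if and only if $(x-1)y<N$.

A scheme at $x$ is a probability vector $q$ on targets $(x_s,y_s)$ with $x_s<\infty$ and $\sum q_sx_s\le x$. The other type's remaining probability goes to the conclusive target $(\infty,0)$. Then
$$
Y_0=(1-\delta)a_0+\delta\sum_s q_sy_s,\qquad Y_1=(1-\delta)a_1+\frac\delta x\sum_s q_sx_sy_s .
$$
The scheme is deterring if $Y_0\le Y_1$. By (3.2), each self minimizes $\max\{Y_0,Y_1\}$.

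Let $y_{\min}=\max\{a_0,(1-\delta)a_1\}$, and fix an *anchor* $y^*\in(y_{\min},y_S]$. Put
$$
\sigma=\frac{a_1-y^*}{y^*-a_0}>0,\qquad y^\sharp=a_0+\frac{y-a_0}{\delta}.
$$
Define $Q$ on $(y_{\min},\infty)$ by
$$
Q(y)=a_1-\sigma(y-a_0)\ \ \text{if }y\ge y^*,\qquad Q(y)=\delta Q(y^\sharp)\frac{y}{y-(1-\delta)a_1}\ \ \text{if }y\le y^*. \tag{A.2}
$$
The recursion ends after finitely many steps, and both formulas give $Q(y^*)=y^*$. Call a target $(x',y')$ *admissible* if $x'y'\ge Q(y')$. For $x'\le1$ and $y'>\max\{0,a_0\}$, define
$$
\Sigma(x',y')=a_0+\frac{\kappa(y'-a_0)}{\kappa+y'(1-x')}=\frac{y'\,(\kappa+a_0(1-x'))}{\kappa+y'(1-x')} .
$$
Since $\kappa/(y^*-a_0)=1+\sigma$,
$$
\Sigma(x',y')\ge y^*\iff x'y'\ge a_1-\sigma(y'-a_0), \tag{A.3}
$$
and equality on one side corresponds to equality on the other. Note that $\Sigma(0,1)=y_S$ and $\Sigma(1,y')=y'$.

**Lemma A.2.** *(a) The function $Q$ is strictly decreasing and convex, and it is strictly convex on $(y_{\min},y^*]$. The equation $x=Q(y)/y$ defines a strictly decreasing curve $y(x)$ on $x\ge1$, with $y(1)=y^*$, which is jointly continuous in $(x,y^*)$. The product $(x-1)y(x)$ increases strictly from $0$ to $\infty$.*

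*(b) Let $x\ge1$ and $y=y(x)$. Every scheme at $x$ with admissible finite targets has $\max\{Y_0,Y_1\}\ge y$. If $Y_0=Y_1=y$, its finite targets satisfy $x_sy_s=Q(y_s)$ and $\sum q_sy_s=y^\sharp$. They all have $y_s=y^\sharp$ if $y^\sharp\le y^*$, and they all have $y_s\ge y^*$ otherwise.*

*(c) Suppose that $\Sigma(x^\dagger,y^\dagger)=y^*$ and $y^\dagger(1-x^\dagger)>\lambda$. Then $y^\dagger>(y^*)^\sharp$. At each $x\ge1$ there is a scheme with $Y_0=Y_1=y(x)$ whose finite targets are $(x^\dagger,y^\dagger)$ or lie on the curve between $1$ and $x$.*

*(d) Suppose that $\Delta\to0$ and the anchors converge to $y^*>\max\{0,a_0\}$. Then the curves converge, uniformly on bounded sets, to the solution of*
$$
\frac{dy}{d\log x}=-\frac{y(y-a_0)}{\kappa},\qquad y(1)=y^*. \tag{A.4}
$$

*Proof.* (a) We have $\delta Q((y^*)^\sharp)=y^*-(1-\delta)a_1>0$. Argue by induction on the number of steps in (A.2). To the left of $y^*$, $Q$ is the product of two positive, decreasing, convex functions, the second of which is strictly convex. Its left derivative at $y^*$ is below $-\sigma$, so convexity extends across $y^*$.

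Write $x(y)=Q(y)/y$. When $y^\sharp\le y^*$,
$$
\frac{x(y)}{x(y^\sharp)}=1+\frac{(1-\delta)\kappa}{y-(1-\delta)a_1}. \tag{A.5}
$$
If $y_{\min}=(1-\delta)a_1$, then (A.2) shows that $x(y)\to\infty$ as $y\downarrow y_{\min}$. Otherwise the number of steps diverges, and (A.5) gives the same conclusion. Joint continuity follows from (A.2) and strict monotonicity. The last claim follows from $(x-1)y=Q(y)-y$ and $y_{\min}>0$.

(b) Suppose that $Y_0\le y$, so that $\sum q_sy_s\le y^\sharp$. By admissibility and Jensen's inequality,
$$
\sum q_sx_sy_s\ge\sum q_sQ(y_s)\ge Q\Big(\sum q_sy_s\Big)\ge Q(y^\sharp).
$$
By (A.2), $\delta Q(y^\sharp)/x=y-(1-\delta)a_1$, so $Y_1\ge y$. Equality requires $Q$ to be affine on the convex hull of the $y_s$, which gives the stated cases.

(c) The equation $\Sigma(x^\dagger,y^\dagger)=y^*$ gives
$$
\frac{(y^*)^\sharp-y^*}{y^\dagger-y^*}=\frac{\lambda}{y^\dagger(1-x^\dagger)}\in(0,1). \tag{A.6}
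$$
If $y^\sharp\le y^*$, put all weight on the point of the curve with value $y^\sharp$. Otherwise mix $(1,y^*)$ and $(x^\dagger,y^\dagger)$ so that the mean value is $y^\sharp$, which (A.6) permits. Both points lie on the affine part of $Q$. In either case every $x_s\le x$, and the inequalities in (b) are equalities.

(d) Each step changes $y$ by $(1-\delta)(y-a_0)/\delta$. By (A.5), it changes $\log x$ by $(1-\delta)\kappa/y+O(\Delta^2)$ in absolute value. The last step contributes $O(\Delta)$. Hence
$$
\log x(y)\to\int_y^{y^*}\frac{\kappa\,dz}{z(z-a_0)},
$$
uniformly for $y$ bounded away from $\max\{0,a_0\}$. The integral is strictly monotone and diverges at that endpoint, so the inverse functions converge as claimed. ∎

For $\Delta=0$, we let $y(x)$ be the solution of (A.4). The product $(x-1)y(x)$ again increases strictly from $0$ to $\infty$, because $d\log(xy)/d\log x=(a_1-y)/\kappa\ge y_S$.

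### A.3 Mutual best replies

Suppose that $m,n>0$, and mark the other side's objects with a superscript $o$. Given the other side's anchor, let
$$
L=\Big\{\Big(\frac1x,\ 1-\min\Big\{y^o(x),\frac{N^o}{x-1}\Big\}\Big):1\le x\le\infty\Big\}.
$$
This is the other side's curve in our coordinates, *clipped* beyond its stopping cutoff. It contains $(0,1)$. Define the *best reply* to the other side's anchor as $\min_L\Sigma$.

We use the following splitting property. Let $0<x'<\hat x<1$, and suppose that
$$
y'\ge1-\frac{N^ox'}{1-x'},\qquad \hat y=1-\frac{N^o\hat x}{1-\hat x}.
$$
Replace the target $(x',y')$ by $(\hat x,\hat y)$ with weight $x'/\hat x$, and by $(0,1)$ with the remaining weight. This preserves the mean of $x$. It strictly lowers the means of $y$ and of $xy$, because
$$
1-\frac{N^ox'}{1-\hat x}<y'\qquad\text{and}\qquad x'\hat y<x'y'. \tag{A.7}
$$

**Lemma A.3.** *For $\Delta=0$, there is a unique pair of anchors that are best replies to each other. At least one of them is below its side's $y_S$. A side's anchor is below $y_S$ whenever $N^o\ge y_S^o/(1-y_S^o)$.*

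*For small $\Delta>0$, such pairs exist, and they converge to the pair for $\Delta=0$. Every minimizer $(x^\dagger,y^\dagger)$ is $(0,1)$ or an unclipped point, and it satisfies $y^\dagger(1-x^\dagger)>\lambda$.*

*Proof.* **Step 1: Existence.** The set $L$ lies in $[0,1]\times[y_S,1]$, where $\Sigma$ is continuous and exceeds $\max\{0,a_0\}$. Also, $\Sigma(0,1)=y_S$. Best replies therefore lie in a fixed interval $[\underline y,y_S]$ with $\underline y>\max\{0,a_0\}$. Lemma A.2 applies to all anchors in this interval when $\Delta$ is small.

The clipped curve is jointly continuous in $x\in[1,\infty]$ and the anchor, and it converges uniformly as $\Delta\to0$. Brouwer's theorem gives a pair of mutual best replies for $\Delta=0$ and for small $\Delta$. Limits of such pairs, and of their minimizers, are mutual best replies and minimizers for $\Delta=0$.

**Step 2: Clipped points.** Let $y^*=\min_L\Sigma$. Both $(0,1)$ and the cutoff point of $L$ satisfy the linear inequality in (A.3). By (A.7), every clipped point between them satisfies it strictly. Such a point is not a minimizer.

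**Step 3: An inconclusive jump is profitable.** Let $\Delta=0$. Apply (A.3) with $y^*=y_S$, for which $\sigma=y_S/(1-y_S)$. A point $(x,y)$ of the other side's curve gives $\Sigma<y_S$ if and only if
$$
\rho(x):=\frac{xy}{1-y}>\frac{y^o_S}{1-y_S^o}.
$$
By (A.4),
$$
\frac{d\log\rho}{d\log x}=\frac{(1+\kappa)(y_S^o-y)}{\kappa(1-y)}>0\qquad\text{for }x>1 .
$$
Suppose that the other anchor is $y_S^o$. Then every unclipped point with $x>1$ gives $\Sigma<y_S$, so the best reply is below $y_S$. The point with $x=1$ gives $\Sigma=y_S$ and is not a minimizer. If instead the other anchor is below $y_S^o$, the point with $x=1$ gives $\Sigma>y_S$ and again is not a minimizer.

Thus at least one anchor is below its $y_S$, and all minimizers have $x^\dagger<1$. At the other side's cutoff, $\rho=(N^o+y)/(1-y)>N^o$, which proves the sufficient condition.

**Step 4: Uniqueness.** For $\Delta=0$,
$$
0<\frac{\partial y(x)}{\partial y^*}=\frac{y(y-a_0)}{y^*(y^*-a_0)}\le1,
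$$
$$
0<\frac{\partial\Sigma}{\partial y'}=\frac{\kappa(\kappa+a_0(1-x'))}{(\kappa+y'(1-x'))^2}\le\frac{\kappa}{\kappa+y_S(1-x')} .
$$
Suppose that two pairs of mutual best replies are at maximum distance $D>0$. Take a side on which their anchors differ by $D$, and let $x^\dagger<1$ be a minimizer for the smaller anchor. At $x^\dagger$, the two sets $L$ differ by at most $D$. The larger anchor therefore exceeds the smaller by at most $D\kappa/(\kappa+y_S(1-x^\dagger))<D$, a contradiction.

Convergence now follows from Step 1. For small $\Delta$, minimizers have $x^\dagger$ bounded away from $1$ and $y^\dagger\ge y_S$, while $\lambda\to0$. ∎

### A.4 Proof of Theorem 4.1

Steps 1–5 treat the two-sided regime, and Step 6 treats the others.

**Step 1: The candidate.** Take anchors from Lemma A.3, and set $v_+^\Delta=1-y^*$ on the upper side and $v_-^\Delta=y^*$ on the lower side. For small $\Delta$, that lemma gives $v_-^\Delta\le v_S\le v_+^\Delta$ and $v_-^\Delta<v_+^\Delta$. Let $w(p)$ be the bad type's value on the two curves, which are defined for all $p\in(0,1)\setminus\{1/2\}$. Let $\underline p$ and $\overline p$ be the cutoffs at which $(x-1)y=N$.

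Set $(\Pi,v)$ equal to $(f,0)$ below $\underline p$, to $((2p-1)w,w)$ between the cutoffs, and to $(h,1)$ above $\overline p$. Then $v$ is nondecreasing and $\Pi$ is continuous. Define $\mathcal G$ and $\Gamma$ from $v$.

Between the cutoffs, $(\Pi-f)/p$ equals $m-(x-1)y$ on the lower side and $m+(1-1/\ell)w$ on the upper side. Both expressions are increasing in $p$. Symmetrically, $(\Pi-h)/(1-p)$ is decreasing there. The same weak monotonicity holds in the stopping regions, so $\Pi\in\mathcal F$.

**Step 2: The Bellman equation.** Let $p\in[\underline p,\overline p]$. By Step 1 of the proof of Proposition 3.1, it suffices to consider deterring schemes with targets in $\Gamma$. These pay $pU-(1-p)V$.

Every finite target in $\Gamma$ is admissible for the side containing $p$. Targets on its own curve lie on $Q$. Targets in $L$, and targets $(1,y')$ with $y'\ge y^*$, satisfy (A.3). By Lemma A.2(b), a deterring scheme has $Y_1\ge y(x)$. For $p\ge1/2$, its payoff is at most $(2p-1)U\le\Pi(p)$. For $p\le1/2$, its payoff is at most $(2p-1)V\le\Pi(p)$.

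The scheme in Lemma A.2(c) attains $\Pi(p)$, and its targets lie in $\Gamma$ by Lemma A.3. Hence $T\Pi=\Pi$ on $[\underline p,\overline p]$. By Lemma A.1, $T\Pi<f$ below $\underline p$ and $T\Pi<h$ above $\overline p$. Thus $\Pi=\max\{f,h,T\Pi\}$.

**Step 3: Strategies.** The state is a point $(p,v)\in\mathcal G$, initially any point above the prior. Outside $[\underline p,\overline p]$, the principal stops. Inside, she offers the scheme of Lemma A.2(c) as a test, the bad type shirks, and the state moves to the realized target.

At a cutoff she randomizes between that test and stopping. At $1/2$ she randomizes between the tests of the two sides. In each case the probabilities are chosen to give the bad type $v$. All these actions yield her $\Pi(p)$.

Now suppose that she offers any other test. The posterior $p_s(e)$ is continuous in the expected effort $e$. Because $\mathcal G$ is a filled graph, the correspondence
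$$
e\mapsto\Big\{\sum_s(P_1(s)-P_0(s))v_s:\ (p_s(e),v_s)\in\mathcal G\Big\}
$$
has a closed graph and nonempty compact interval values. It therefore contains a value at most $\lambda$ at $e=0$, a value at least $\lambda$ at $e=1$, or the value $\lambda$ at some $e$. Prescribe such an effort and the corresponding next states.

The effort is a best response. The resulting scheme is deterring, so the deviation yields the principal at most $T\Pi(p)\le\Pi(p)$. Payoffs are bounded and discounted, so $\Pi$ and $v$ are the true continuation payoffs and the one-shot deviation principle applies. This is an equilibrium. It is monotone because the state remains in $\mathcal G$.

**Step 4: Uniqueness.** Take any monotone equilibrium, and now let $\Pi$, $v$, $I$, and $\Gamma$ denote its objects. The stationary test is a deterring scheme, so the Bellman equation gives $\Pi\ge\Pi_S$. Since $\Pi_S(1/2)=0>\max\{f(1/2),h(1/2)\}$, we have $1/2\in I$. Let
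$$
D=\sup_{I\setminus\{1/2\}}|v-w| .
$$
Fix $p\in I\setminus\{1/2\}$, and use the coordinates of its side. Write $\tilde y$ for the equilibrium value at $p$ and $y$ for the candidate value.

First, consider an equilibrium test at $p$. Its targets on the same side are within $D$ of the candidate curve, and those at $1/2$ have values of at least $y^*-D$. A target on the other side is within $D$ of the other candidate curve. It also satisfies that side's inequality $(x-1)y\le N^o$, since stopping is not strictly better there. Its value is therefore at least that of the corresponding point of $L$, minus $D$. Raising each finite target's value by at most $D$ thus makes all of them admissible. By Lemma A.2(b), $\tilde y\ge y-\delta D$.

Second, consider the candidate scheme at $p$. Its targets on the same side lie between $1/2$ and $p$, so each can be replaced by a point of $\Gamma$ within distance $D$. The same is true of $(x^\dagger,y^\dagger)$ if its belief is in the closure of $I$ or if it is $(0,1)$. Otherwise it is an unclipped point beyond the equilibrium's cutoff. By value matching and Proposition 3.1(i), $\Gamma$ contains a point $(\hat x,\hat y)$ at that cutoff with $\hat y=1-N^o\hat x/(1-\hat x)$. By (A.7), splitting the target between this point and $(0,1)$ lowers both $Y_0$ and $Y_1$.

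We obtain a scheme with targets in $\Gamma$ and $\max\{Y_0,Y_1\}\le y+\delta D$. By (3.2), $\tilde y\le y+\delta D$.

Hence $D\le\delta D$, and $v=w$ on $I\setminus\{1/2\}$. Value matching and the strict monotonicity of $(x-1)y(x)$ identify the cutoffs. Proposition 3.1(i) then identifies $\Pi$.

**Step 5: Equilibrium play.** At a prior in $I\setminus\{1/2\}$, we have $\Pi=(2p-1)v$. The four losses in (3.1) are nonnegative, so they all vanish. They then vanish at every history on the path. For $v-u$, this follows because it is at least $\delta$ times its next-period expectation under work.

The bad type therefore never works, no mistakes occur, and every test used is binding. Every state on the path lies in $\Gamma$, because $\Pi=(2p-1)v$ holds nowhere else on $\mathcal G$.

During probation, $v=u$ is bounded away from $\phi$ above and from $\phi-\kappa$ below. The discounted probability of termination is thus bounded away from zero for each type at every history on the path. Probation ends almost surely.

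At a state on either curve, including its anchor, Lemma A.2(b) shows that every test used has $Y_0=Y_1\ge y(x)$. These values average to $y(x)$, so each equals $y(x)$, and the equality case of that lemma applies.

If $y^\sharp\le y^*$, the test has a single finite target, one step closer to $1/2$. It is pass-only on the upper side and fail-only on the lower side.

Otherwise its finite targets are the anchor $(1,y^*)$ and minimizers of $\Sigma$ on $L$. Both kinds have positive probability, since $y^*<y^\sharp<y^\dagger$. The minimizers are the setbacks or reprieves. If $y^*<y_S$, none of them is $(0,1)$, so each leads to further probation. This proves (iii).

**Step 6: The other regimes.** In the pass-only regime, let $\underline p\in[1/2,p^*)$ be the crossing of $\Pi_S$ and $f$. Use the upper side with $x=\ell/\underline\ell$, $y^*=y_S$, and $(x^\dagger,y^\dagger)=(0,1)$. Lemma A.2 involves odds only through their ratios, and its hypotheses hold because $\lambda<1$. The expression $(\ell-1)y=\underline\ell\, Q(y)-y$ is strictly increasing in $\ell$, and it is below $n$ at $\underline\ell$. Let $\overline p$ be the point at which it reaches $n$. Steps 1–3 apply to this single curve and give an equilibrium with conclusive signals. Lemma A.2(d) gives convergence to (2.1). The fail-only regime is symmetric.

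If $c\le c_N(k)$, take $\Pi=\max\{f,h\}$ and let $v$ jump from $0$ to $1$ at $p^*$. Consider a scheme at $p^*$. Splitting its targets among the beliefs $0$, $p^*$, and $1$ changes neither its payoff nor its temptation. The result is a stationary test that reveals effort with probability at most $\lambda$. Hence
$$
(T\Pi-\Pi)(p^*)=(1-\delta+\delta\lambda)(\Pi_S-\Pi)(p^*)\le0 .
$$
Lemma A.1 gives the Bellman equation at all other beliefs. Step 3 then gives an equilibrium, in which the principal randomizes between firing and hiring at $p^*$.

For uniqueness, suppose that $m\le0$ and that a monotone equilibrium has a nonempty probation interval $(\underline p,\overline p)$. On this interval, $(2p-1)v>f\ge0$, so $\underline p\ge1/2$. Apply Step 4 to the single curve anchored at $(\underline p,v_S)$. The only target below $\underline p$ is $(0,0)$, and we obtain $v=w$.

Value matching gives $\Pi_S(\underline p)=f(\underline p)$. Since $\Pi_S(0)<f(0)$ and $\underline p<p^*$, it follows that $c>c_N(k)$ and that the payoffs are those constructed above. The case $n\le0$ is symmetric. Thus $I$ is empty if $c\le c_N(k)$. If $c>c_N(k)$, then $\Pi\ge\Pi_S$ implies $p^*\in I$. Lemma 3.2 determines the payoffs outside $I$. ∎

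### A.5 Proof of Theorem 4.2

In the original coordinates, the solutions of (A.4) are the curves (4.1), and the cutoff condition $(x-1)y=N$ is (4.2). Equations (4.3)–(4.4) say that the anchors are mutual best replies, with the clipped points omitted as Step 2 of Lemma A.3 permits. Part (i) follows from Lemmas A.2(d) and A.3 and Theorem 4.1.

Lemma A.3 gives $v_-<v_+$. Each curve is strictly increasing in its anchor, and CD's curves are anchored at $v_S$. The upper curve is therefore weakly above CD's and the lower curve weakly below, strictly so when the anchor differs from $v_S$. In both models the principal earns $(2p-1)v$ during probation. Together with (4.2), this proves (ii).

The conditions in (iii) are $N^o\ge y_S^o/(1-y_S^o)$ for the two sides. By Lemma A.3, both anchors are below their stationary values for $\Delta=0$, and hence for small $\Delta$. By Step 5 of the proof of Theorem 4.1, from every state on the path there is a positive probability of reaching the threshold and jumping to a probation belief on the other side. Repeating this $j$ times proves (iii). ∎

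### A.6 Proofs of results in Sections 5 and 6

**Proof of Proposition 5.1.** By (3.1), $\Pi\le(2p-1)v-(1-p)nX_B$. Also, $0\le v\le\phi+(1-\phi)X_B$. For $p\le1/2$, this gives $\Pi\le0$. For $p>1/2$, it bounds $\Pi$ by an affine function of $X_B\in[0,1]$, whose endpoint values are $(2p-1)\phi$ and $h(p)$. ∎

**Proof of Theorem 6.1.** As $k\to0$, we have $m\to\kappa-\phi>0$ and $n\to\infty$. Take $k$ small enough that $m,n>0$, and fix any equilibrium and any $\varepsilon\in(0,\phi)$.

**Step 1: Bounds on the bad type's payoff.** A stationary test with revelation probability below $\lambda$ induces shirking whatever the continuation. Hence $\Pi\ge\Pi_S$ at every history. By (3.1),
$$
nX_B\le(\ell-1)(v-v_S)\le\max\{1,\ell\}.
$$
It follows that
$$
v\le\phi+\frac{\max\{1,\ell\}}{n}. \tag{A.8}
$$
For $p>1/2$, (3.1) also gives $v\ge\Pi/(2p-1)$.

**Step 2: The optimist's guarantee.** For $x>1$, let $A(x)$ be the smaller of $\phi$ and the infimum of $\Pi/(2p-1)$ over histories with odds at least $x$. Then $A(x)\ge v_S$. Put $\bar q=\lambda/(1-\phi)$, which is below one for small $\Delta$.

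At odds of at least $x/(1-\bar q)$, offer a pass-only test with pass probability $q<\lambda/(1-A(x))$. Whatever effort is expected, no news leaves the odds at or above $x$. Temptation is then at most $q(1-A(x))<\lambda$, so the bad type shirks. As $q$ approaches its bound, the principal secures $(2p-1)[(1-\delta)\phi+\delta A(x)]$. Therefore
$$
\phi-A\Big(\frac{x}{1-\bar q}\Big)\le\delta\,(\phi-A(x)).
$$
Iterate this $j=\lceil t/\Delta\rceil$ times from $x=2$. As $\Delta\to0$, we have $\delta^j\to e^{-rt}$ and $(1-\bar q)^{-j}\to e^{r\kappa t/(1-\phi)}$. Taking $t$ large, we find odds $\ell'>\max\{1,1/\varepsilon\}$, independent of $k$, such that $A(\ell')\ge\phi-\varepsilon$ for all small $\Delta$.

**Step 3: The pessimist's deviation.** Take $k$ small enough that $\ell'/n\le\varepsilon$, and let $g=\lambda/(\phi+\varepsilon)$. At the prior odds $\ell<1$, offer the following test. Under work, it gives a reprieve with probability $g$. Under shirking, it gives a reprieve with probability $g\ell/\ell'$ and a conclusive fail with probability $g(1-\ell/\ell')$. Otherwise it gives no news.

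Whatever effort is expected, a reprieve leads to odds of at most $\ell'$. By (A.8), temptation is at most $g(1-\ell/\ell')(\phi+\varepsilon)<\lambda$, so the bad type shirks. The principal can repeat this test until news arrives and then return to her equilibrium strategy. With $\nu=\kappa/(\phi+\varepsilon)$, Step 2 shows that she earns at least
$$
\frac{p(\phi-\kappa)-(1-p)\phi+\nu p\,(1-1/\ell')(\phi-\varepsilon)}{1+\nu}.
$$
As $\varepsilon\to0$, this tends to $(2p-1)\phi^2/(\kappa+\phi)$, which proves the bound.

Finally, $\phi^2/(\kappa+\phi)<v_S$. CD's lower curve does not depend on $k$, and it tends to $v_S$ as $p\uparrow1/2$. For $p$ slightly below $1/2$ and small $k$, their payoff is $(2p-1)$ times this curve. It is therefore strictly below $(2p-1)\phi^2/(\kappa+\phi)$, by an amount independent of $k$ and $\Delta$. Taking $\eta$ smaller than this amount completes the proof. ∎
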